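\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,cite}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\T}{{\mathsf T}}
\newcommand{\W}{\mathcal W}
\newcommand{\Weff}{\mathcal W_{\mathrm{eff}}}
\newcommand{\V}{\mathcal V}
\newcommand{\F}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\Hs}{\mathsf H}
\newcommand{\h}{\mathsf h}
\newcommand{\bR}{\mathbb R}
\newcommand{\bil}[1]{\langle #1\rangle}

\title{\bf An exact effective superpotential and new AdS$_3$ vacua for M-theory on eight-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

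\begin{document}
\maketitle

\begin{abstract}
We study deformations of supersymmetric Minkowski and AdS vacua of eleven-dimensional supergravity on a compact eight-manifold, starting from the real superpotential of Ashmore and Sethi. We show that its gradient is related to the Killing spinor equations by a pointwise invertible linear map, off-shell and including points where the spinor is chiral, and that its Hessian is elliptic modulo gauge transformations. The Kaluza--Klein tower can therefore be integrated out exactly: the vacua near any given one are the critical points of a real-analytic function of finitely many fields. We use this to prove that new compact vacua exist. For every integer $j\geq1$, a curve of smooth solutions with exactly $N=(1,0)$ supersymmetry branches off AdS$_3\times S^3\times S^3\times T^2$ where the ratio of the two magnetic fluxes equals $(2j-1)(2j+3)/3$.
\end{abstract}

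\tableofcontents

\section{Introduction}

A supersymmetric flux vacuum solves a system of first-order differential equations on the internal space. These equations are known in great generality. Compact solutions, however, are usually found by imposing enough symmetry to reduce them to algebra or to ordinary differential equations, and effective theories are usually obtained by truncating the fields. A superpotential defined on the whole space of internal fields offers a way past both restrictions, provided one can control it analytically.

In this paper, we obtain this control for eleven-dimensional supergravity on a compact eight-manifold $X$. The conditions for a warped Minkowski or AdS$_3$ vacuum with two supercharges were derived in \cite{MS,Tsimpis}. Ashmore and Sethi recently constructed a real superpotential $\W$ for these backgrounds and showed that its critical points are the supersymmetric vacua \cite{AS}. Their proof uses a local G$_2$ structure, which degenerates where the spinor is chiral, and treats the globally chiral case separately. They left open how to reduce $\W$ to finitely many fields, how to describe obstructions to deformations, and whether $\W$ can be used to construct solutions.

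Our main result is that the equivalence of \cite{AS} descends, with no approximation, to finitely many fields. Every vacuum has a finite-dimensional space $\K$ of zero modes and a real-analytic function $\Weff$ on a neighbourhood of the origin in $\K$, which also depends analytically on the fluxes. The critical points of $\Weff$ are smooth eleven-dimensional vacua, and up to gauge transformations they include all nearby ones. No symmetry, small flux or separation of scales is assumed. The proof rests on one Clifford algebra identity, which we use twice. It first shows that the gradient of $\W$ and the Killing spinor equations differ by an invertible linear map at every point of every configuration. It then shows that the Hessian is elliptic modulo gauge transformations. As a by-product, every vacuum is a saddle with infinitely many directions of each sign, and the linearised gradient flow of $\W$ is ill-posed.

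The reduction turns the existence of vacua into a finite-dimensional problem, and we solve this problem near AdS$_3\times S^3\times S^3\times T^2$. That background has $N=(4,4)$ supersymmetry for every value of the ratio $r$ of its two magnetic fluxes \cite{BPS,GMT}. We prove that at each of the values
\begin{equation}
r_j=\tfrac13(2j-1)(2j+3)=\tfrac53,\ 7,\ 15,\ \dots,\qquad j=1,2,3,\dots,\label{rj}
\end{equation}
a curve of smooth vacua with exactly $N=(1,0)$ supersymmetry branches off it. The $j$-th curve is tangent to a Kaluza--Klein mode built from spin-$j$ harmonics on one of the spheres.

This work belongs to a wider effort to understand deformations of flux backgrounds without truncation. For the heterotic G$_2$ system, ellipticity and the infinitesimal moduli were studied in \cite{CGT,dlOLS}, and finite deformations of the Hull--Strominger system were derived from a superpotential in \cite{AdlOMSS}. Moduli of four-dimensional Minkowski backgrounds have been computed using generalised geometry \cite{ASTW,STW}. The analysis we use once ellipticity is known is standard, and follows the treatment of Einstein metrics \cite{Ebin,Koiso} and of bifurcation from a simple eigenvalue \cite{CR}. Compact $N=(2,0)$ vacua have recently been obtained from the implicit function theorem within an ansatz that reduces to an ordinary differential equation \cite{Gregory}, and branching of non-supersymmetric Freund--Rubin solutions was found in \cite{Kinoshita}. Large families of deformations of AdS$_3\times S^3\times S^3\times S^1$ are known from consistent truncations \cite{EGM,EL}. Those of \cite{EL} are current--current deformations with pure NS--NS flux, and that paper raises the question of what massless scalars at higher Kaluza--Klein levels lead to. In type IIA language, our vacua carry Ramond--Ramond flux and come from arbitrarily high levels.

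In Section \ref{sec:bg}, we recall the supersymmetry conditions and the superpotential. We compute the gradient of $\W$ in Section \ref{sec:var} and prove ellipticity in Section \ref{sec:ell}. We construct $\Weff$ in Section \ref{sec:eff} and the new vacua in Section \ref{sec:new}. Section \ref{sec:disc} describes what remains open. Conventions and gamma-matrix calculations are in the appendices.

\section{Background}\label{sec:bg}

We work with two-derivative, source-free supergravity in the conventions of \cite{MS,AS}. The manifold $X$ is compact, connected, spin and without boundary. We use the same symbol for a form $\alpha$ and its Clifford image, and write $\alpha_a$ for its contraction with the $a$-th vector of an orthonormal frame.

\subsection{Supersymmetric vacua on eight-manifolds}

The eleven-dimensional fields are
\begin{equation}
\dd s^2_{11}=\ee^{2\Delta}(\dd s_3^2+g),\qquad G=\ee^{3\Delta}(F+\vol_3\wedge f),
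\end{equation}
where $\dd s^2_3$ is maximally symmetric with Ricci scalar $-24m^2$. The forms $\F=\ee^{3\Delta}F$ and $\cH=\ee^{6\Delta}{\star f}$ obey the Bianchi identities
\begin{equation}
\dd\F=0,\qquad\dd\cH=-\tfrac12\F\wedge\F.\label{bianchi}
\end{equation}
For a real unit spinor $\epsilon$, called $\epsilon_+$ in \cite{AS}, define
\begin{align}
E_a&=\nabla_a\epsilon+\tfrac14F_a\epsilon-\tfrac14(f_a-\gamma_af)\gamma_9\epsilon+m\gamma_a\gamma_9\epsilon,\qquad a=1,\dots,8,\label{Ea}\\
E_0&=\tfrac12\dd\Delta\,\epsilon-\tfrac1{12}F\epsilon-\tfrac16f\gamma_9\epsilon-m\gamma_9\epsilon.\label{E0}
\end{align}
The Killing spinor equations are $E_a=E_0=0$. Together with \eqref{bianchi}, they imply all the field equations \cite{MS}, and by a \emph{vacuum} we mean a smooth solution of this combined system. Since $\epsilon^\T E_a=0$ identically, there are $8\times15+16=136$ Killing spinor equations at each point.

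We write $\bil M=\epsilon^\T M\epsilon$, and use the bilinears $\bar K=\bil{\gamma_{(1)}}$ and $Y=\bil{\gamma_{(4)}}$. The one-form $\bar K$ vanishes where $\epsilon$ is chiral. Such points cannot be ignored: on a vacuum $\ee^{3\Delta}\bar K$ is closed, so it must have zeros if $b_1(X)=0$.

\subsection{The superpotential and the space of fields}

The superpotential of \cite{AS} is $\W=-\mathcal P/\V^2$, where
\begin{equation}
\V=\int\ee^{9\Delta}\vol_8,\qquad
\mathcal P=\int\ee^{9\Delta}\vol_8\,\epsilon^\T\bigl(\gamma_9\gamma^a\nabla_a+\tfrac14\gamma_9F-\tfrac14f\bigr)\epsilon.\label{W}
\end{equation}
The flux terms in $\mathcal P$ can also be written as $\frac14\int(\F\wedge\ee^{6\Delta}Y-\cH\wedge\ee^{3\Delta}\bar K)$.

We trade $(g,\Delta,\epsilon)$ for the metric $\check g=\ee^{2\Delta}g$ and the nowhere-vanishing spinor $\chi=\ee^\Delta\epsilon$. A \emph{configuration} is a set of fields $\Phi=(\check g,\chi,\F,\cH)$ obeying \eqref{bianchi}. Nearby configurations in the same flux sector are labelled by $u=(s,\varphi,A,\tilde A)$, consisting of a symmetric tensor, a spinor, a three-form and a six-form. We define $\Phi+u$ by
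\begin{equation}
\begin{aligned}
\check e^a&\to\check e^a+\tfrac12s^a{}_b\check e^b,&\qquad\F&\to\F+\dd A,\\
\chi&\to\chi+\ee^\Delta\varphi,&\cH&\to\cH+\dd\tilde A-A\wedge\F-\tfrac12A\wedge\dd A,
\end{aligned}\label{chart}
\end{equation}
where $\check e^a$ is an orthonormal coframe for $\check g$ and spinor components refer to this coframe \cite{BG}. There are $36+16+56+28=136$ fields. A change $\delta u$ at non-zero $u$ is related by an invertible algebraic map to an infinitesimal deformation \eqref{chart} of $\Phi+u$: one absorbs a frame rotation into the spinor and replaces $\delta\tilde A$ by $\delta\tilde A+\frac12A\wedge\delta A$. It is thus enough to vary $\W$ at $u=0$ for an arbitrary $\Phi$.

\section{The off-shell gradient of the superpotential}\label{sec:var}

In this section we express $\delta\W$ in terms of $E_a$ and $E_0$ without introducing a $G$-structure. Off-shell, we \emph{define} the constant in \eqref{Ea} and \eqref{E0} by $m=-\V\W$, so that
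\begin{equation}
\delta\W=-\V^{-2}(\delta\mathcal P-2m\,\delta\V)\equiv-\V^{-2}\int\ee^{9\Delta}\vol_8\,(I_\varphi+I_s+I_{A}),\label{dW}
\end{equation}
where the three terms come from the spinor, the metric and the potentials. We will need the combination
\begin{equation}
\Xi=\gamma_9(\gamma^aE_a+9E_0)=\bigl(\gamma_9\gamma^a\nabla_a+\tfrac92\gamma_9\dd\Delta+\tfrac14\gamma_9F-\tfrac14f-m\bigr)\epsilon.\label{Xi}
\end{equation}
If the Killing spinor equations hold for some constant $m$, integrating $\epsilon^\T\Xi=0$ gives $\mathcal P=m\V$, in agreement with this definition.

\subsection{Variation w.r.t.\ the spinor}

Write $\varphi=\delta\Delta\,\epsilon+\delta\epsilon$ with $\epsilon^\T\delta\epsilon=0$. Integrating by parts in \eqref{W}, the term $\delta\epsilon$ contributes $2\,\delta\epsilon^\T\Xi$. If we vary $\Delta$ at fixed $\check g$, $\F$ and $\cH$, the integrands of $\mathcal P$ and $\V$ scale as $\ee^{2\Delta}$ and $\ee^\Delta$, and derivatives of $\delta\Delta$ drop out because $\bil{\gamma_9\gamma_a}=0$. This contributes $2\,\delta\Delta\,\epsilon^\T\Xi$, so
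\begin{equation}
I_\varphi=2\varphi^\T\Xi.
\end{equation}

\subsection{Variation w.r.t.\ the metric}

The spinor derivative varies as \cite{BG}
\begin{equation}
\delta\nabla_a=-\tfrac12s_{ab}\nabla_b-\tfrac14(\nabla_bs_{ac})\gamma^{bc}.\label{dnabla}
\end{equation}
The second term adds a rank-one matrix to the Dirac operator and does not contribute. Varying the volume form and the coframes in $Y$ and $\bar K$ as well, we find
\begin{equation}
I_s=\tfrac12\tr s\,\bigl(\epsilon^\T\gamma_9\gamma^a\nabla_a\epsilon+\tfrac14\bil{\gamma_9F}-2m\bigr)-\tfrac12s^{ab}\epsilon^\T\gamma_9\gamma_a(\nabla_b+\tfrac14F_b)\epsilon-\tfrac18s^{ab}f_a\bar K_b.
\end{equation}
From \eqref{Ea},
\begin{equation}
s^{ab}\epsilon^\T\gamma_9\gamma_aE_b=s^{ab}\epsilon^\T\gamma_9\gamma_a(\nabla_b+\tfrac14F_b)\epsilon+\tfrac14s^{ab}f_a\bar K_b+\tr s\,(m-\tfrac14\bil f),
\end{equation}
and therefore
\begin{equation}
I_s=\tfrac12\tr s\;\epsilon^\T\Xi-\tfrac12s^{ab}\epsilon^\T\gamma_9\gamma_aE_b.
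\end{equation}

\subsection{Variation w.r.t.\ the potentials}

Set $\tilde A=\ee^{6\Delta}{\star b}$ and $A=\ee^{3\Delta}{\star c}$, where $b$ is a two-form and $c$ is a five-form. Integration by parts gives
\begin{equation}
4I_A=b\cdot(\dd\bar K+3\,\dd\Delta\wedge\bar K)+c\cdot(\dd Y+6\,\dd\Delta\wedge Y+\bar K\wedge F).
\end{equation}
In Appendix \ref{app:bil} we derive the off-shell identities
\begin{equation}
\begin{split}
b\cdot(\dd\bar K+3\,\dd\Delta\wedge\bar K)&=2\epsilon^\T b_aE_a-6\epsilon^\T bE_0,\\
c\cdot(\dd Y+6\,\dd\Delta\wedge Y+\bar K\wedge F)&=2\epsilon^\T c_aE_a+12\epsilon^\T cE_0.
\end{split}\label{bilinears}
\end{equation}
Using $2b_a=[\gamma_a,b]$, $2c_a=\{\gamma_a,c\}$ and $9E_0=\gamma_9\Xi-\gamma^aE_a$, these give
\begin{equation}
I_A=\tfrac1{12}\epsilon^\T\bigl(3\gamma_a(b+c)-(b+c)\gamma_a\bigr)E_a+\tfrac16\epsilon^\T(2c-b)\gamma_9\Xi.
\end{equation}

\subsection{Equivalence with the Killing spinor equations}

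The three contributions combine into
\begin{equation}
I_\varphi+I_s+I_A=(M_a\epsilon)^\T E_a+\nu^\T\Xi,\qquad\nu=2\varphi+\bigl(\tfrac12\tr s+\tfrac16\gamma_9(b+2c)\bigr)\epsilon.\label{firstvar}
\end{equation}
Here $M_a$ is the case $v=0$, $p=-\frac12s$, $\Omega=\frac1{12}(b-c)$ of
\begin{equation}
M_a=v_a+p_{ab}\gamma^b\gamma_9+\gamma_a\Omega-3\Omega\gamma_a,\label{Ma}
\end{equation}
where $v$ is a vector, $p$ is a symmetric tensor and $\Omega=\Omega_2+\Omega_5$ is the sum of a two-form and a five-form. The gamma-trace of \eqref{Ma} is
\begin{equation}
M_0\equiv\gamma^aM_a=v+(\tr p)\gamma_9-4\Omega_2+2\Omega_5.\label{M0}
\end{equation}
In Appendix \ref{app:cliff} we prove that
\begin{equation}
M_a^\T M_a+M_0^\T M_0=\bigl(2|v|^2+\tr p^2+(\tr p)^2+72|\Omega|^2\bigr)\,\mathrm{id}_{16}.\label{key}
\end{equation}
This identity reflects the local SO(16) symmetry of eleven-dimensional supergravity in a $3+8$ split \cite{Nicolai}, though we will not need that formalism.

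By \eqref{key}, the map $(v,p,\Omega)\mapsto M_a\epsilon$ is injective for \emph{every} non-zero $\epsilon$. Both spaces have dimension 128, so it is an isomorphism. The parameter $v$ accounts for the vector-spinors $v_a\epsilon$, and $E_a$ takes values in their orthogonal complement. Moreover, $\nu$ is arbitrary at fixed $(s,b,c)$, and $\Xi$ is equivalent to $E_0$ at fixed $E_a$. Hence \eqref{firstvar} is a non-degenerate pairing between the 136 fields and the 136 equations.

We can now state the result of this section. Fix a positive-definite fibre metric on the fields $u$, and let $\E$ be the gradient of $\W$ for the resulting $L^2$ product. Then, for every configuration,
\begin{equation}
\E=\mathsf A\,(E_a,E_0),\label{grad}
\end{equation}
where $\mathsf A$ is a linear bundle map that is invertible at every point of $X$. Setting $\E=0$ recovers the theorem of \cite{AS}. Since \eqref{grad} holds off-shell and is regular at chiral points, we may also differentiate it.

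\section{Ellipticity of the Hessian}\label{sec:ell}

Let $\Phi_0$ be a vacuum. The Hessian $\Hs$ is the linearisation of $\E$ at $\Phi_0$, and is formally self-adjoint. By \eqref{grad}, it is $\mathsf A$ applied to the linearised Killing spinor equations. These form a first-order differential operator, apart from a rank-one term due to
\begin{equation}
\delta m=m\,\delta\V/\V.\label{dm}
\end{equation}

\subsection{Gauge transformations}

The superpotential is invariant under diffeomorphisms, gauge transformations of the potentials and constant rescalings of $\chi$, the last of which move a constant between the warp factor and the external metric. For a vector $v$, a two-form $\lambda$, a five-form $\tilde\lambda$ and a constant $\tau$, these act as
\begin{equation}
\begin{aligned}
\delta\check g&=\mathcal L_v\check g,&\qquad A&=\imath_v\F+\dd\lambda,\\
\delta\chi&=\mathcal L_v\chi+\tau\chi,&\tilde A&=\imath_v\cH+\dd\tilde\lambda+\lambda\wedge\F,
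\end{aligned}\label{gauge}
\end{equation}
where $\mathcal L_v\chi$ is the spinorial Lie derivative. We call all of them gauge transformations. We write $R_\Phi$ for the operator \eqref{gauge} and $R$ for its value at $\Phi_0$. Invariance of $\W$ gives the Noether identity
\begin{equation}
R_\Phi^*\,\E(\Phi)=0,\label{noether}
\end{equation}
whose linearisation is $R^*\Hs=0$, or equivalently $\Hs R=0$.

\subsection{The principal symbol}

We claim that, for any covector $\xi\neq0$, the kernel of the symbol of $\Hs$ equals the image of the symbol of $R$. One inclusion follows from $\Hs R=0$. For the other, take $\xi=e^8$ and let $i,j=1,\dots,7$. Subtracting an element of the image, we can set
\begin{equation}
s_{8a}=0,\qquad A_8=0,\qquad\tilde A_8=0.\label{transverse}
\end{equation}
At the level of symbols, the fluxes are then $\delta F=\gamma_8\alpha$ and $\delta f=\beta$, where $\alpha$ and $\beta$ are a three-form and a one-form orthogonal to $e^8$. They vanish only if $A$ and $\tilde A$ do.

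Consider the combination
\begin{equation}
\Psi_a=E_a+\gamma_aE_0=\nabla_a\epsilon+\tfrac12\gamma_a\dd\Delta\,\epsilon+\tfrac1{24}(\gamma_aQ-3Q\gamma_a)\epsilon,\qquad Q=F-f\gamma_9.
\end{equation}
Applying \eqref{dnabla} to $\delta g=s-2\,\delta\Delta\,g$, the terms in $\delta\Delta$ cancel from the symbol $\sigma\Psi_i$. The matrix $\gamma_8\gamma_9$ commutes with $\gamma_i$, and multiplying by it gives
\begin{equation}
\gamma_8\gamma_9\,\sigma\Psi_i=M_i\epsilon,\qquad v=0,\quad p_{ij}=-\tfrac14s_{ij},\quad p_{i8}=0,\quad24\,\Omega=\gamma_8\beta-\gamma_9\alpha,
\end{equation}
with $M_a$ as in \eqref{Ma}. The component $p_{88}$ does not appear, so we may choose $p_{88}=-\frac12p_{ii}$. Both $\Omega_2$ and $\Omega_5$ contain $e^8$, and so
\begin{equation}
\gamma_8M_8=p_{88}\gamma_9+4\Omega_2-2\Omega_5=-M_0,
\end{equation}
which says that $2\gamma_8M_8=-\gamma^iM_i$.

If $\sigma\Psi_i=0$, it follows that $M_a\epsilon=0$ for all eight values of $a$. The identity \eqref{key} then forces $s=\alpha=\beta=0$. What is left of the symbol of $E_0$ is $\frac12\delta\Delta\,\gamma_8\epsilon$, so $\delta\Delta=0$, and the symbol of $E_8$ finally gives $\delta\epsilon=0$. This proves the claim. Consequently
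\begin{equation}
\Box=\Hs^2+RR^*
\end{equation}
is a self-adjoint elliptic operator, up to a smoothing operator of finite rank. The space of zero modes
\begin{equation}
\K=\ker\Box=\ker\Hs\cap\ker R^*\simeq\ker\Hs/\operatorname{im}R
\end{equation}
is finite-dimensional and consists of smooth fields.

\subsection{Every vacuum is a saddle}

The conditions \eqref{transverse} remove $8+21+21$ components, so the symbol of $\Hs$ has rank 86. As $\Hs$ is real, self-adjoint and of first order, its symbol is $\mathrm i$ times a real antisymmetric matrix, with 43 eigenvalues of each sign. On the real part of a normalised wave packet of frequency $n\xi$, polarised along a corresponding eigenvector, the second variation of $\W$ grows like $\pm n$. Since $\Hs$ commutes with $\Box$, it has an orthonormal eigenbasis, and its eigenvalues must be unbounded above and below.

Every vacuum is therefore a saddle with infinitely many directions of each sign. A gradient flow was proposed in \cite{AS} as a way to find vacua, with the caveat that saddles might prevent convergence. We see that for any positive-definite $L^2$ metric, the linearised flow $\dot u=\pm\Hs u$ has modes that grow at arbitrarily large rates, and so is ill-posed for either sign.

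\section{The exact effective superpotential}\label{sec:eff}

We now eliminate all fields except those in $\K$. To let the flux sector vary, take any family of smooth configurations $\Phi_q$ that depends analytically on $q\in\bR^n$. Only $\Phi_0$ needs to be a vacuum. We write $\E(u,q)$ for the $u$-gradient of $\W(\Phi_q+u)$, while $\Hs$, $R$ and $\Box$ still refer to $\Phi_0$.

\subsection{Integrating out the Kaluza--Klein tower}

Fix $k\geq7$, so that the Sobolev space $L^2_{k-1}$ is an algebra and $L^2_k\subset C^{2,1/2}$. The gradient is an analytic function of the fields, their first derivatives and the integrals $\mathcal P$ and $\V$. It thus defines an analytic map $L^2_k\times\bR^n\to L^2_{k-1}$ near the origin.

Let $\Box^{-1}$ be the Green's operator, taken to vanish on $\K$. Ellipticity and $\Hs R=0$ give orthogonal projectors, bounded on every Sobolev space,
\begin{equation}
1=\Pi_\K+\Pi_\Hs+\Pi_R,\qquad\Pi_\Hs=\Box^{-1}\Hs^2,\qquad\Pi_R=\Box^{-1}RR^*.
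\end{equation}
We fix the gauge by $\Pi_Ru=0$, so that $u=\phi+w$ with $\phi\in\K$ and $w\in\Pi_\Hs L^2_k$. The equation for $w$ is
\begin{equation}
\Pi_\Hs\,\E(\phi+w,q)=0.\label{heavy}
\end{equation}
Its $w$-derivative at the origin is $\Hs\colon\Pi_\Hs L^2_k\to\Pi_\Hs L^2_{k-1}$, which has the bounded inverse $\Box^{-1}\Hs$. By the analytic implicit function theorem, \eqref{heavy} has a unique small solution $w(\phi,q)$, which is analytic and obeys $w=\partial_\phi w=0$ at the origin. We define
\begin{equation}
u(\phi,q)=\phi+w(\phi,q),\qquad\Weff(\phi,q)=\W\bigl(\Phi_q+u(\phi,q)\bigr).
\end{equation}
By \eqref{heavy}, the gradient $\partial_\phi\Weff$ equals $\Pi_\K\E$.

\subsection{Recovering the supersymmetry conditions}

We have not yet imposed $\Pi_R\E=0$. The Noether identity \eqref{noether} gives
\begin{equation}
\Pi_R\E=\Box^{-1}R\,(R^*-R^*_\Phi)\E .
\end{equation}
As a map $L^2_{k-1}\to L^2_{k-2}$, the operator $R^*-R_\Phi^*$ tends to zero with $(u,q)$. Near the origin we thus have $\|\Pi_R\E\|\leq\frac12\|\E\|$ in $L^2_{k-1}$, and with \eqref{heavy} this implies
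\begin{equation}
\bigl\|\E\bigl(u(\phi,q),q\bigr)\bigr\|_{L^2_{k-1}}\leq\text{const}\cdot|\partial_\phi\Weff(\phi,q)|.\label{estimate}
\end{equation}
A critical point of $\Weff$ therefore solves the Killing spinor equations. Together with $R^*u=0$, these form a first-order system whose linearisation has injective symbol for small $(u,q)$, so the solution is smooth by elliptic regularity. The Bianchi identities hold by construction.

To see that no vacua are lost by fixing the gauge, we argue as in the slice theorem \cite{Ebin}. For small $w'\in\Pi_RL^2_k$, put $(v,\lambda,\tilde\lambda,\tau)=R^*\Box^{-1}w'$. Pull back a smooth configuration $\Phi_q+u$ by the diffeomorphisms $\exp(\varsigma v)$, where $0\leq\varsigma\leq1$ and $\exp$ is the Riemannian exponential map. Integrating \eqref{gauge} along this path gives a gauge-equivalent configuration $\Phi_q+u'$. The map $w'\mapsto\Pi_Ru'$ is $C^1$, and it and its derivative depend continuously on $q$ and on $u\in C^\infty$. At the origin its derivative is the identity, so it has a small zero for all small $(u,q)$. If we started from a vacuum, the resulting $u'$ solves \eqref{heavy}, and by uniqueness it equals $u(\phi,q)$ for a critical point $\phi$.

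\subsection{Result}\label{sec:result}

We have proved the following. For any vacuum $\Phi_0$, the function $\Weff$ is real-analytic near the origin of the finite-dimensional space $\K\times\bR^n$, and there
\begin{equation}
\partial_\phi\Weff(\phi,q)=0\quad\Longleftrightarrow\quad\Phi_q+u(\phi,q)\text{ is a vacuum}.\label{main}
\end{equation}
Every vacuum $\Phi_q+u$ with $q$ small and $u$ small in $C^\infty$ is gauge equivalent to one of these. Symmetries of $\Phi_0$ may identify different critical points.

All obstructions to supersymmetric deformations are thus encoded in one convergent power series. An analytic function is locally constant on its critical set \cite{SS}, so all nearby vacua in one flux sector have the same value of $\W$, even if the moduli space is singular. In the AdS case they therefore have the same central charge, which is proportional to $|\W|^{-1}$.

Two refinements will be useful. First, suppose a compact group $\Sigma$ of symmetries of $\W$ fixes every $\Phi_q$. With an invariant $L^2$ product, the gradient at an invariant configuration is invariant, so the construction can be carried out on $\Sigma$-invariant fields. Second, the restricted functional may have finitely many further continuous symmetries. We can append their generators to $R_\Phi$, as we did for $\tau$. This changes $R$ by finite rank and preserves \eqref{noether}. Equations \eqref{estimate} and \eqref{main} then hold with $\K$ replaced by the invariant zero modes modulo these generators. If none are left, the vacuum persists for all small $q$.

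\section{New vacua on $S^3\times S^3\times T^2$}\label{sec:new}

In this section we find a symmetry group for which a single zero mode is left at $r=r_j$, and show that the resulting function of one field has non-trivial critical points.

\subsection{The $N=(4,4)$ background}

Let $M_7=S^3_+\times S^3_-\times S^1$ and $X=M_7\times S^1$, with coordinates $x^7$ and $x^8$ on the circles. The spheres have radii $1$ and $r^{-1/2}$, and we identify each with the unit quaternions. Frame indices $i,k,l,n$ run from 1 to 7. The left-invariant orthonormal frame $\ell_i$ on $M_7$ obeys $[\ell_i,\ell_k]=H_{ikl}\ell_l$, and we denote the right-invariant frame by $\bar\ell_i$. The background $\Phi_r$ has the product metric, $\Delta=0$ and
\begin{equation}
H=2e^{123}+2\sqrt r\,e^{456},\qquad F=H\wedge\dd x^8,\qquad f=4m\,\dd x^8,\qquad2m=\sqrt{1+r}.
\end{equation}
The ratio of the two periods of $F$ is $r$.

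The connections $\nabla_i^\pm=\nabla_i\pm\frac14H_i$ are flat, with parallel frames $\ell_i$ and $\bar\ell_i$ respectively. Let $S_+$ be the rank-eight bundle of spinors with $\gamma_8=1$. On it we define
\begin{equation}
\rho_i=\gamma_9\gamma_i,\qquad\h=\gamma_9H,\qquad\D^\pm=\rho_i\nabla_i^\pm\mp\tfrac12\h.
\end{equation}
The $\D^\pm$ are Kostant's cubic Dirac operators \cite{Kostant}. Using $\rho_i\rho_k=-\gamma_i\gamma_k$, $\{\rho_i,\h\}=-2H_i$ and $\h^2=16m^2$, the first-order terms in their squares cancel:
\begin{equation}
(\D^\pm)^2=-\nabla^2+4m^2,\label{kostant}
\end{equation}
where $\nabla^2$ is the scalar Laplacian acting on components in the parallel frame.

Write a general spinor as $\epsilon+\gamma_9\theta$ with $\epsilon,\theta\in S_+$. Then $E_0=0$ gives $(\h+4m)\epsilon=0$ and $(\h+20m)\theta=0$, so $\theta=0$. The other equations say that $\epsilon$ is independent of $x^8$ and $\nabla^+$-parallel. There are four solutions, which form the representation $\bR^4=(\frac12,\frac12)$ of the right translations $\mathrm{SU}(2)\times\mathrm{SU}(2)$. We take $\epsilon$ to be a unit solution fixed by the diagonal subgroup, chosen analytically in $r$. In the same way, replacing $m$ by $-m$ in \eqref{Ea} and \eqref{E0} at fixed $f$ gives the four spinors $\gamma_9\eta$ with $\eta\in S_+$, $\nabla^-\eta=0$ and $\h\eta=4m\eta$.

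\subsection{Symmetries}

The reflection $\pi\colon x^8\mapsto-x^8$ defines a symmetry $\mathsf I$ of $\W$. It acts by pullback followed by
\begin{equation}
(e^i,e^8,\chi,\F,\cH)\mapsto(e^i,-e^8,\gamma_8\chi,-\F,\cH).
\end{equation}
Indeed, this preserves \eqref{bianchi} and sends each integrand in \eqref{W} to minus its pullback, while $\pi$ reverses orientation. It fixes $\Phi_r$. We call perturbations even or odd according to their sign under $\mathsf I$. In type IIA language, these are the NS--NS and Ramond--Ramond modes.

Let $z$ be left translation by $(1,-1)$. It acts as $+1$ on $\nabla^+$-parallel spinors and as $-1$ on $\nabla^-$-parallel spinors. For a fixed integer $j\geq1$, let $\Sigma$ be the compact group generated by
\begin{enumerate}
\item translations of $T^2$, and the element $\mathsf Iz$;
\item left translations by $(\ee^{\mathbf i\alpha},\ee^{-(2j+1)\mathbf i\alpha})$ and by $(\mathbf j,\mathbf j)$;
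\item right translations by $(\ee^{\mathbf i\alpha},\ee^{\mathbf i\alpha})$, and right translation by $(\mathbf j,\mathbf j)$ composed with $z^j$.
\end{enumerate}
Here $\mathbf i$ and $\mathbf j$ are the usual quaternions and $\alpha\in\bR$. This group fixes every $\Phi_r$.

On $\Sigma$-invariant fields, $\W$ has two further continuous symmetries. One shifts $\tilde A$ by a constant multiple of $e^{123456}$. The other is the scaling
\begin{equation}
(\check g,\F,\cH)\to(\beta^2\check g,\beta^3\F,\beta^6\cH),\qquad\dd x^7\to\beta^{-6}\dd x^7,\qquad\dd x^8\to\beta^{-3}\dd x^8,\label{scaling}
\end{equation}
with constant $\beta>0$. It preserves the background fluxes, and multiplies $\mathcal P$ by $\beta^{-2}$ and $\V$ by $\beta^{-1}$. We append both generators to $R$.

\subsection{Odd zero modes}

A $T^2$-invariant odd perturbation has $\delta\Delta=\delta m=0$. It can be written as
\begin{equation}
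e^8=\dd x^8+C,\qquad F=H\wedge e^8+G_4,\qquad f=4m\,e^8+G_1,\qquad\delta\epsilon=\gamma_9\theta,
\end{equation}
where $C$, $G_4$ and $G_1$ are forms on $M_7$, and $\theta\in S_+$ refers to the coframe $(e^i,e^8)$. Define $G_2=\dd C$, the six-form $G_6=G_1\gamma_9\gamma_8$, and $\G=G_2+G_4+G_6$. The polyform $\G$ is gauge invariant, and the linearised Bianchi identities are
\begin{equation}
\dd\G=H\wedge\G.\label{RRbianchi}
\end{equation}
The connection changes by $\delta\nabla_i=\frac14(G_2)_i\gamma_8$ and $\delta\nabla_8=-\frac14G_2$. Substituting into \eqref{Ea} and \eqref{E0} gives
\begin{equation}
\begin{split}
\gamma_9\,\delta E_i&=\nabla_i^-\theta+2m\rho_i\theta+\tfrac18[\rho_i,\G]\epsilon,\\
\delta E_8&=\tfrac14\h\theta+m\theta+\tfrac14(G_6-G_2)\epsilon,\\
\delta E_0&=-\tfrac1{12}\h\theta-\tfrac53m\theta-\tfrac1{12}(G_4+2G_6)\epsilon.
\end{split}\label{oddE}
\end{equation}
The fluxes cancel in the combination
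\begin{equation}
(\D^-+4m)\theta=-\gamma^i\delta E_i-2\,\delta E_8-12\,\delta E_0.\label{diracid}
\end{equation}
Using also $\delta E_8+3\,\delta E_0=-4m\theta-\frac14\G\epsilon$, the linearised Killing spinor equations are equivalent to
\begin{equation}
\G\epsilon=-16m\theta,\qquad\G\rho_i\epsilon=8\nabla_i^-\theta,\qquad\D^-\theta=-4m\theta.\label{odd}
\end{equation}

The spinors $\epsilon$ and $\rho_i\epsilon$ form an orthonormal basis of $S_+$, and even forms on $M_7$ can be identified with endomorphisms of $S_+$. The first two equations in \eqref{odd} thus determine an even polyform $\G$ from $\theta$. In Appendix \ref{app:RR} we show that the third then implies \eqref{RRbianchi}.

An odd mode that is invariant under $\mathsf Iz$ has $z=-1$. Since $z$ is homotopic to the identity, closed forms with $z=-1$ are exact. The zero-form part of $\G$, which is constant by \eqref{RRbianchi}, therefore vanishes. For the same reason the potentials $C$, $A$ and $\tilde A$ exist and are unique up to gauge transformations, and they can be made invariant by averaging. The invariant odd zero modes are thus in bijection with the solutions of $\D^-\theta=-4m\theta$ that are independent of $x^7$, have $z=-1$ and are fixed by the generators 2 and 3.

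Expand the components of $\theta$ in the $\nabla^-$-parallel frame in harmonics of spins $(j_+,j_-)$. By \eqref{kostant}, a solution requires
\begin{equation}
j_+(j_++1)+r\,j_-(j_-+1)=\tfrac34(1+r).\label{shell}
\end{equation}
Set $r=r_j$. Since $r_j>1$, no $j_-\geq1$ is allowed, and the only solutions are $(j,0)$ and $(\frac12,\frac12)$. The second has $z=+1$ and is excluded, while the first has $z=-1$. The matrix $\rho_7$ anticommutes with $\D^-$ and exchanges its eigenvalues $\pm4m$. The solutions therefore form the representation
\begin{equation}
(V_j\otimes\bR^4)_{\text{left}}\otimes(V_j)_{\text{right}},\label{rep}
\end{equation}
where $V_j$ is the real spin-$j$ representation of the first $\mathrm{SU}(2)$.

In the left factor, the circle in $\Sigma$ fixes only the two weights $\pm(j+\frac12,\frac12)$. The element $(\mathbf j,\mathbf j)$ acts as an involution that exchanges them, leaving one invariant. In the right factor, the circle fixes only the zero weight. On this vector $(\mathbf j,\mathbf j)$ acts as $(-1)^j$, which cancels against $z^j$. We conclude that at $r=r_j$ there is exactly one invariant odd zero mode up to scale, which we call $u_j$.

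\subsection{Even zero modes}\label{sec:even}

A configuration invariant under $\mathsf I$ and $T^2$ has $g=g_7+(e^8)^2$ with $e^8\propto\dd x^8$, $\F=H\wedge\dd x^8$ for a closed three-form $H$, $f=f_0e^8$ and $\epsilon\in S_+$. Then $\bar K=e^8$. By \eqref{bilinears}, a zero mode preserves $\dd(\ee^{3\Delta}e^8)=0$, so after a constant rescaling of $\chi$ we may set $e^8=\ee^{-3\Delta}\dd x^8$. With this choice, $3E_0-E_8=(\frac12f_0-2m)\gamma_9\epsilon$, which fixes $f_0=4m$. The remaining equations are
\begin{equation}
\nabla^+_i\epsilon=0,\qquad(-6\,\partial_i\Delta\,\rho_i+\h+4m)\epsilon=0.\label{even}
\end{equation}

To linearise, write $\delta H=\dd B$ and $\mathsf e_{ik}=(\delta g_7)_{ik}+B_{ik}$, with the first index in the frame $\bar\ell_i$ and the second in the frame $\ell_k$. Gauge transformations act as $\delta\mathsf e_{ik}=\bar\ell_iv_k+\ell_k\bar v_i$, with $v$ and $\bar v$ arbitrary. Elements of $\K$ contain finitely many harmonics, because $\K$ is a finite-dimensional representation of the left translations. We can therefore project orthogonally to the gauge directions, which imposes $\bar\ell_i\mathsf e_{ik}=\ell_k\mathsf e_{ik}=0$. As we show in Appendix \ref{app:NS}, the first equation in \eqref{even} then linearises to
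\begin{equation}
4\bar\ell_i\kappa=-(\D^++2m)\psi_i,\qquad\kappa=\delta\epsilon+\tfrac14B\epsilon,\qquad\psi_i=\mathsf e_{ik}\rho_k\epsilon.\label{evenlin}
\end{equation}
The $\bar\ell_i$ commute with $\D^+$, so taking a divergence gives $\nabla^2\kappa=0$, and $\kappa$ is constant. Then $\D^+\psi_i=-2m\psi_i$, and \eqref{kostant} shows that $\mathsf e_{ik}$ is constant too. An analogous result for generalised Ricci solitons is given in \cite{Lee}.

The generators 2 of $\Sigma$ fix no non-zero vector in the left adjoint representation $\mathfrak{su}(2)\oplus\mathfrak{su}(2)$, and the generators 3 fix none in the right one. Only $\mathsf e_{77}$ survives, so $B=0$. Similarly, the only invariant constant spinors in $S_+$ are spanned by $\epsilon$ and $\rho_7\epsilon$, so $\delta\epsilon\propto\rho_7\epsilon$. The second equation in \eqref{even} becomes
\begin{equation}
-6\,\partial_i\delta\Delta\,\rho_i\epsilon+8m\,\delta\epsilon+4\,\delta m\,\epsilon=0.
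\end{equation}
As $\partial_7\delta\Delta=0$, the three terms are orthogonal. Hence $\delta\epsilon=\delta m=0$ and $\delta\Delta$ is constant, and \eqref{dm} gives $\mathsf e_{77}=-12\,\delta\Delta$.

The one remaining parameter changes the radii of the spheres in the metric $\check g$, and is removed by \eqref{scaling}. All that is then left is a closed six-form $\tilde A$, which is a multiple of $e^{123456}$ up to a gauge transformation. The invariant even zero modes are therefore exhausted by the two symmetries that we appended to $R$.

\subsection{Critical points of the effective superpotential}

We apply Section \ref{sec:result} with $q=r-r_j$ and $\phi=t\,u_j$. Every $\Phi_r$ is a vacuum, so $u(0,r)=0$. The symmetry $z$ sends $t$ to $-t$, and so
\begin{equation}
\partial_t\Weff=t\,\omega(t,r),
\end{equation}
where $\omega$ is analytic and even in $t$. Since $u_j$ is a zero mode, $\omega(0,r_j)=0$.

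We claim that $\partial_r\omega(0,r_j)\neq0$. Suppose not, so that $\omega(0,r)=O(q^2)$. The perturbation $\partial_tu(0,r)$ has $z=-1$ and is $\Sigma$-invariant, so it is odd. It equals $u_j$ at $q=0$. Dividing \eqref{estimate} by $t$, letting $t\to0$ and using \eqref{grad}, we see that it solves the linearised Killing spinor equations about $\Phi_r$ up to $O(q^2)$. By \eqref{diracid}, its spinor $\theta_r$ obeys $(\D^-+4m)\theta_r=O(q^2)$. But on the finite-dimensional space of $(j,0)$ harmonics,
\begin{equation}
(\D^--4m)(\D^-+4m)=4j(j+1)-3(1+r)=-3q.
\end{equation}
The $(j,0)$ part of $\theta_r$ would then vanish at $q=0$, contradicting $u_j\neq0$.

The implicit function theorem now gives an even analytic function $r(t)$ with $r(0)=r_j$ and $\omega(t,r(t))=0$. By \eqref{main}, we obtain a curve of smooth vacua
\begin{equation}
\Phi(t)=\Phi_{r(t)}+u\bigl(t,r(t)\bigr),\qquad u=t\,u_j+O(t^2),\qquad r(t)=r_j+O(t^2).\label{branch}
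\end{equation}

\subsection{Supersymmetry and isometries}

It remains to show that \eqref{branch} is not a known solution in disguise. We use the following observation. Let $L_t=L_0+tL'+O(t^2)$ be first-order operators with injective symbol, and take orthonormal sets of solutions of $L_t\zeta_t=0$ for a sequence of non-zero $t\to0$. By elliptic estimates, a subsequence converges to an orthonormal set of solutions of $L_0\zeta=0$. Since $L_0$ has closed range,
\begin{equation}
L'\zeta=-\lim t^{-1}L_0\zeta_t\in\operatorname{im}L_0.
\end{equation}
A Killing spinor or symmetry that is present arbitrarily close to $t=0$ thus gives one of $\Phi_{r_j}$ that survives the perturbation $u_j$ to first order. By averaging, its first-order correction can be taken to be $T^2$-invariant and of the appropriate parity under $\mathsf I$.

We also need a fact about spinors $\psi$ whose components in the $\nabla^\pm$-parallel frame depend only on $S^3_+$:
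\begin{equation}
\h\psi=\mp4m\psi\quad\text{and}\quad\D^\pm\psi=4m\psi\qquad\Longrightarrow\qquad\psi=0.\label{inj}
\end{equation}
Indeed, $\psi$ is then an eigenvector of both $\h$ and $\rho_i\nabla^\pm_i$, the latter with eigenvalue $2m\neq0$. On such spinors, $\rho_i\nabla_i^\pm$ commutes with the $\gamma_{123}$ term of $\h$ and anticommutes with the $\gamma_{456}$ term. This forces $\gamma_{456}\psi=0$.

\subsubsection{Killing spinors}

Let $\theta$ and $\G$ belong to $u_j$. Suppose a second unit Killing spinor $\epsilon'\perp\epsilon$ with the same $m$ survives, with correction $\gamma_9\theta'$. Then \eqref{odd} holds for $(\epsilon',\theta')$ with the same $\G$. By \eqref{Gformula}, the rows of $\theta\epsilon^\T-\theta'\epsilon'^\T$ are annihilated by $\D^+-4m$, so they vanish by \eqref{inj}. This gives $\theta=0$, a contradiction.

Suppose instead that a unit spinor $\gamma_9\eta$ with the opposite sign of $m$ survives, with correction $\vartheta\in S_+$. The substitution that gave \eqref{oddE} now gives
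\begin{equation}
\delta E_i=\nabla^+_i\vartheta+2m\rho_i\vartheta-\tfrac18[\rho_i,\G^\T]\eta,\qquad\gamma_9(3\,\delta E_0-\delta E_8)=4m\vartheta-\tfrac14\G^\T\eta.
\end{equation}
Set these to zero, contract with $\epsilon$ and let $y=\epsilon^\T\vartheta$. Using $\G\epsilon=-16m\theta$, we find $\eta^\T\theta=-y$ and $2m(\rho_i\eta)^\T\theta=\partial_iy$. Thus $y$ is a function on $S^3_+$ and
\begin{equation}
2m\,\theta=(\D^--4m)(y\eta).
\end{equation}
By \eqref{inj}, the spinor $y\eta$ is uniquely determined by $\theta$, so it is invariant under the left circle in $\Sigma$. That circle must then fix the real line through $\eta$. This is impossible, since its charges on $\bR^4$ are $\pm2j$ and $\pm(2j+2)$.

\subsubsection{Killing vectors}

The isometry algebra of $\Phi_{r_j}$ is $\mathfrak{su}(2)^{\oplus4}\oplus\bR^2$. Suppose that, for arbitrarily small $t\neq0$, the metric and fluxes of $\Phi(t)$ had six independent commuting symmetries. Their limits would span a Cartan subalgebra, which acts on $u_j$ by gauge transformations of the bosonic fields. A maximal torus of the left translations would then fix $\G$, and hence $\theta$. But the left factor of \eqref{rep} has no zero weight.

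\subsection{Result}

For every integer $j\geq1$, equation \eqref{branch} is an analytic curve of smooth supersymmetric AdS$_3$ solutions of eleven-dimensional supergravity on $S^3\times S^3\times T^2$, which meets the $N=(4,4)$ family at the flux ratio \eqref{rj}. For small $t\neq0$, there is one internal Killing spinor for one sign of $m$ and none for the other, so the supersymmetry is exactly $N=(1,0)$. These solutions have no $\mathrm U(1)^6$ symmetry, and so are not obtained from the product background by dualities along its maximal torus.

The function $r(t)$ is either constant, and so rational, or takes rational values at arbitrarily small $t\neq0$. At such points, the periods of $\F$ and the Page charge on $M_7$ can be made integral by choosing the lengths of the two circles. The overall scaling symmetry of the field equations allows this at arbitrarily small curvature.

\section{Discussion}\label{sec:disc}

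We have shown that the real superpotential of \cite{AS} defines an elliptic variational problem, reduced it exactly to an analytic function of finitely many fields, and used the reduction to prove the existence of infinitely many branches of compact $N=(1,0)$ vacua.

The branch points can be compared with the known Kaluza--Klein spectrum. According to \cite[Equation (2.9)]{EGGL}, the lowest conformal weight at spins $(j_+,j_-)$ is
\begin{equation}
h=-\frac12+\sqrt{\frac14+\frac{j_+(j_++1)+r\,j_-(j_-+1)}{1+r}}.
\end{equation}
Our condition \eqref{shell} is precisely $h=\frac12$, where the descendant formed with one left-moving and one right-moving supercharge is marginal. This suggests that the new vacua are joined to the $N=(4,4)$ theory by short renormalisation group flows. We have not computed the quartic term of $\Weff$, so we do not know the sign of $r(t)-r_j$, and we have not excluded that it vanishes identically. The proof also gives no estimate for how far the branches extend.

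Our results concern the vacuum equations only. The space $\K$ contains the infinitesimal supersymmetric deformations, which in AdS need not include every massless scalar, and computing masses would require the field-space metric \cite{AS}. We have also omitted branes and higher-derivative terms. Ellipticity should be a useful starting point for including them, since an inhomogeneous linearised equation whose source obeys the Noether identity is obstructed only by the projection of that source onto $\K$.

\appendix

\section{Conventions}

The gamma matrices are real and symmetric, with $\gamma_9=\gamma_1\cdots\gamma_8$. A $p$-form acts as $\alpha=\frac1{p!}\alpha_{a_1\dots a_p}\gamma^{a_1\dots a_p}$, and ${\star\alpha}\wedge\beta=(\alpha\cdot\beta)\vol_8$. Matrices of rank $0,1,4,5,8$ are symmetric. Those of rank $2,3,6,7$ are antisymmetric and have $\bil M=0$. Multiplication by $\gamma_9$ sends rank $p$ to rank $8-p$, and
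\begin{equation}
\gamma_a\alpha\gamma_a=(-1)^p(8-2p)\alpha.\label{sandwich}
\end{equation}
We write $(\alpha\beta)_k$ for the part of a Clifford product with $k$ contractions. Evaluating on monomials gives
\begin{equation}
\alpha_a\beta_a=(-1)^{p-1}\sum_kk\,(\alpha\beta)_k.\label{contr}
\end{equation}

\section{Spinor identities}

\subsection{Off-shell bilinear conditions}\label{app:bil}

We have $b\cdot\dd\bar K=2\epsilon^\T b_a\nabla_a\epsilon$ and $c\cdot\dd Y=2\epsilon^\T c_a\nabla_a\epsilon$. Eliminate $\nabla_a\epsilon$ with \eqref{Ea}, use \eqref{contr} together with $b_a\gamma_a=-2b$ and $c_a\gamma_a=5c$, and drop the antisymmetric ranks. Treating \eqref{E0} in the same way, we obtain
\begin{align}
b\cdot\dd\bar K&=2\epsilon^\T b_aE_a+\tfrac12\bil{bF}+\bil{bf\gamma_9},\\
-6\epsilon^\T bE_0&=3\,b\cdot(\dd\Delta\wedge\bar K)+\tfrac12\bil{bF}+\bil{bf\gamma_9},\\
c\cdot\dd Y&=2\epsilon^\T c_aE_a-\bil{(cF)_2}-2\bil{(cF)_4}-2\bil{cf\gamma_9},\\
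12\epsilon^\T cE_0&=6\,c\cdot(\dd\Delta\wedge Y)-\bil{(cF)_2}-\bil{(cF)_4}-2\bil{cf\gamma_9}.
\end{align}
Subtracting these in pairs and using $\bil{(cF)_4}=c\cdot(\bar K\wedge F)$ gives \eqref{bilinears}.

\subsection{The Clifford identity}\label{app:cliff}

Split \eqref{Ma} into its $v$, $p$, $\Omega_2$ and $\Omega_5$ parts. Equation \eqref{M0} follows from \eqref{sandwich}. For two parts $M'$ and $M''$, let $Z=M_a'^\T M''_a+M_0'^\T M''_0$. Distinct parts contribute $Z+Z^\T$ to \eqref{key}. Using \eqref{sandwich} again,
\begin{align}
Z(v,p)&=(v^ap_{ab}\gamma^b+v\tr p)\gamma_9,\\
Z(v,\Omega)&=-3\{v,\Omega_2\}+3[v,\Omega_5],\\
Z(p,\Omega)&=3\gamma_9\bigl((\Omega_5-\Omega_2)\tr p-p^{ab}\gamma_a\Omega\gamma_b\bigr),\\
Z(\Omega_2,\Omega_5)&=9\gamma_a\Omega_2^\T\Omega_5\gamma_a-18\,\Omega_2^\T\Omega_5.
\end{align}
The first line has rank 7. The second and third have ranks 3 and 6, as one sees in the third by diagonalising $p$. In the last line, $\Omega_2^\T\Omega_5$ has ranks 3, 5 and 7, and the rank-5 part cancels by \eqref{sandwich}. All four are therefore antisymmetric, and the cross terms vanish.

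The diagonal terms are $Z(v,v)=2|v|^2$, $Z(p,p)=\tr p^2+(\tr p)^2$ and
\begin{equation}
Z(\Omega_k,\Omega_k)=9\gamma_a\Omega_k^\T\Omega_k\gamma_a,\qquad k=2,5.
\end{equation}
The matrix $\Omega_k^\T\Omega_k$ is symmetric and even. Its rank is at most six, since two five-element subsets of $\{1,\dots,8\}$ share at least two elements. It thus contains only ranks 0 and 4. Rank 4 is annihilated by \eqref{sandwich}, which leaves $72|\Omega_k|^2$. This proves \eqref{key}.

\section{More on the zero modes}

\subsection{The Bianchi identity for odd modes}\label{app:RR}

Regard $\G$ as a bispinor, with $\nabla^-$ acting on its left index and $\nabla^+$ on its right index. Its derivative is $\mathcal N_i\G=\nabla_i\G-\frac14\{H_i,\G\}$. The operator $\D^-$ acting on columns and $\D^+$ acting on rows are
\begin{equation}
\D_L\G=\rho_i\,\mathcal N_i\G+\tfrac12\h\G,\qquad\D_R\G=-(\mathcal N_i\G)\rho_i-\tfrac12\G\h.
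\end{equation}
In parallel frames, these are built from $\bar\ell_i$ and $\ell_i$ respectively, so they commute. By \eqref{kostant}, they have the same square. Since $\h\epsilon=-4m\epsilon$, the first two equations in \eqref{odd} say that
\begin{equation}
\G=-16m\,\theta\epsilon^\T+8(\nabla_i^-\theta)(\rho_i\epsilon)^\T=8(\D_R-4m)(\theta\epsilon^\T).\label{Gformula}
\end{equation}
If $\D^-\theta=-4m\theta$, then $\D_L\G=-4m\G$. Also $\D_R^2=\D_L^2=16m^2$ on $\theta\epsilon^\T$, so $\D_R\G=-4m\G$. Hence
\begin{equation}
0=\gamma_9(\D_L-\D_R)\G=\{\gamma_i,\mathcal N_i\G\}+\tfrac12\{H,\G\}.
\end{equation}
On even forms, $\{\gamma_i,\cdot\}=2e^i\wedge{}$. The anticommutators with $H$ and $H_i$ are twice the sum of the terms with zero and two contractions, and $e^i\wedge(H_i\G)_k=(3-k)(H\G)_k$. The right-hand side is therefore
\begin{equation}
2\,\dd\G-\bigl(3(H\G)_0+(H\G)_2\bigr)+\bigl((H\G)_0+(H\G)_2\bigr)=2(\dd\G-H\wedge\G).
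\end{equation}
An odd form on $M_7$ that annihilates $S_+$ is zero, so \eqref{RRbianchi} follows.

\subsection{The linearised connection for even modes}\label{app:NS}

Hold the direction of differentiation fixed, and use a single frame for all indices. Equation \eqref{dnabla} and the variation of $H_i$ give
\begin{equation}
\delta\nabla_i^+=-\tfrac14(\nabla_k\mathsf e_{il})\gamma^{kl}+\tfrac14\nabla_iB-\tfrac18H_{ikn}(\delta g_7)_{nl}\gamma^{kl}.
\end{equation}
The derivative of $\mathsf e$ in the mixed frame is $\ell_k\mathsf e_{il}=\nabla_k\mathsf e_{il}-\frac12H_{kin}\mathsf e_{nl}+\frac12H_{kln}\mathsf e_{in}$, and $\nabla_iB=\nabla_i^+B-\frac12H_{ikn}B_{nl}\gamma^{kl}$. On substituting these, the terms in $H_{ikn}\mathsf e_{nl}$ cancel, and the linearisation of $\nabla^+\epsilon=0$ becomes
\begin{equation}
4\nabla_i^+\kappa=\bigl((\ell_k\mathsf e_{il})\gamma^{kl}-\mathsf e_{ik}H_k\bigr)\epsilon.
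\end{equation}
In the gauge $\ell_k\mathsf e_{ik}=0$, the first term on the right is $-\rho_k\ell_k\psi_i$. Since $\h\rho_k\epsilon=(4m\rho_k-2H_k)\epsilon$, the second is $(\frac12\h-2m)\psi_i$. This gives \eqref{evenlin}.

\end{document}
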